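# A short proof of the stability of BSDEs under decoupling of the Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss and Ylinen proved that solutions of backward stochastic differential equations (BSDEs) of at most quadratic growth are stable in $L_p$ under a partial decoupling of the driving Brownian motion. We give a short, self-contained proof of this theorem. Its core is a maximal inequality that follows from one application of Itô's formula to an explicit logarithmic function. No change of measure and no reverse Hölder inequality are needed. The proof also yields a larger range of exponents $p$ and a constant that does not depend on the dimension. In an independent last section we shorten the proof of their description of the Besov spaces $\mathbb B_p^{\Phi_2}$ by Malliavin derivatives.

## 1. Introduction

### 1.1. Background

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ with augmented natural filtration $(\mathcal F_s)_{s\in[0,T]}$. We consider a solution $(Y,Z)$ of the real-valued BSDE

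$$Y_s=\xi+\int_s^Tf(r,Y_r,Z_r)\,dr-\int_s^TZ_r\,dW_r,\qquad s\in[0,T].\tag{1}$$

Let $W'$ be an independent copy of $W$. Each Borel function $\varphi:(0,T]\to[0,1]$ defines a new Brownian motion

$$W^\varphi_s:=\int_0^s\sqrt{1-\varphi(r)^2}\,dW_r+\int_0^s\varphi(r)\,dW'_r .$$

Substituting $W^\varphi$ for $W$ in $(\xi,f,Y,Z)$ gives a copy $(\xi^\varphi,f^\varphi,Y^\varphi,Z^\varphi)$; see Section 2. The main result of the memoir of Geiss and Ylinen, [GY, Theorem 6.3], bounds the distance between two copies of the solution by the distance between the copies of the data. Their results on the Besov regularity and the $L_p$-variation of $(Y,Z)$ are derived from it.

### 1.2. Outline of the main ideas

For a progressively measurable real process $c$ and $N\ge1$ put

$$\|c\|_{\rm BMO}^2:=\sup_{s\in[0,T]}\Big\|\mathbb E\Big(\int_s^Tc_r^2\,dr\,\Big|\,\mathcal F_s\Big)\Big\|_\infty,\qquad
{\rm sl}_N(c):=\inf\max_{1\le k\le N}\|\chi_{(\tau_{k-1},\tau_k]}c\|_{\rm BMO}.$$

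The infimum runs over all stopping times $0=\tau_0\le\dots\le\tau_N=T$. For $p\in[2,\infty)$ we use the conditions of [GY]:

- **(B1)** $Z$ is predictable and $\int_0^T|Z_s|^2ds<\infty$ a.s.
- **(B2)** $Y$ is adapted and continuous.
- **(B3)** $f(\cdot,\cdot,y,z)$ is predictable for each $(y,z)$, and for some $L_Y,L_Z\ge0$ and $\theta\in[0,1]$,
$$|f(s,\omega,y_0,z_0)-f(s,\omega,y_1,z_1)|\le L_Y|y_0-y_1|+L_Z(1+|z_0|+|z_1|)^\theta|z_0-z_1|$$
for all arguments.
- **(B4)** $\int_0^T|f(s,Y_s,Z_s)|\,ds<\infty$ a.s.
- **(B5)** $\int_0^T|f(s,0,0)|\,ds\in L_p$.
- **(B6)** $(\int_0^T|Z_s|^2ds)^{1/2}\in L_p$.

Finally, set

$$\Lambda(p):=\log p-1+\frac1p>0,\qquad D[\eta_1,\eta_2]:=1-\sqrt{1-\eta_1^2}\sqrt{1-\eta_2^2}-\eta_1\eta_2\in[0,1].$$

**Theorem 1.1.** *Let $p\in[2,\infty)$ and let $(Y,Z)$ solve (1) under (B1)–(B6). Assume that ${\rm sl}_N(|Z|^\theta)\le s_N$ for a non-increasing sequence $(s_N)_{N\ge1}\subseteq[0,\infty)$ whose limit $s_\infty$ satisfies*

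$$4L_Z^2s_\infty^2<\Lambda(p).\tag{2}$$

*Then, for all Borel functions $\varphi,\psi:(0,T]\to[0,1]$ and all $t\in[0,T]$,*

$$\begin{aligned}
&\Big\|\sup_{s\in[t,T]}|Y^\varphi_s-Y^\psi_s|\Big\|_p+\Big\|\Big(\int_t^TD[\varphi(s),\psi(s)]\,|Z_s|^2ds\Big)^{\frac12}\Big\|_p+\Big\|\Big(\int_t^T|Z^\varphi_s-Z^\psi_s|^2ds\Big)^{\frac12}\Big\|_p\\
&\qquad\le C_{(1.1)}\Big[\|\xi^\varphi-\xi^\psi\|_p+\Big\|\int_t^T|f^\varphi(s,Y^\psi_s,Z^\psi_s)-f^\psi(s,Y^\psi_s,Z^\psi_s)|\,ds\Big\|_p\Big],
\end{aligned}$$

*where $C_{(1.1)}$ depends only on $(L_Y,L_Z,T,(s_N)_{N\ge1},p)$.*

This contains [GY, Theorem 6.3], because the restriction on $p$ imposed there implies (2); see Remark 4.1.

The difference $y=Y^\varphi-Y^\psi$ is an Itô process, say with volatility $z$. The difficult part of its drift is bounded by $c|z|$, where $c\in{\rm BMO}$. Let $x$ stand for $|y|$ and $m$ for its running maximum. We apply Itô's formula to

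$$m^ph(x/m),\qquad h(u):=1-\frac1p-\log\big(p-(p-1)u\big).\tag{3}$$

Since $h'(1)=ph(1)$, the $dm$-term vanishes. Since $h''=(h')^2$, completing a square removes $z$ from the drift and leaves the error $\frac12m^pc^2$. The process $m$ increases, so this error costs at most $\frac12\|c\|_{\rm BMO}^2\,\mathbb Em_T^p$. That cost is absorbed by the negative value $h(0)=-\Lambda(p)$.

The paper is organized as follows:

- (a) Section 2 constructs the copies of equation (1).
- (b) Section 3 proves the a priori estimate just described.
- (c) Section 4 applies it on finitely many stochastic intervals and proves Theorem 1.1.
- (d) Section 5 reproves [GY, Theorem 4.22]. It is not needed for Theorem 1.1.

**Background and related results.** Decoupling was applied to BSDEs in [GGG]. The framework of [GY] has since been used for forward and forward-backward equations [GZ, Z].

1. *Proofs by a change of measure.* The proof in [GY] continues [AIR, BE]; see also [BC]. It linearizes the generator and applies Girsanov's theorem. It then returns to the original measure by Kazamaki's reverse Hölder inequality [K, Theorem 3.1], extended to sliceable martingales, and by Doob's inequality at an auxiliary exponent. The $Z$-component is estimated by a generalized Fefferman inequality. Proposition 3.3 replaces this whole chain.

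2. *Proofs by absorption.* Delbaen and Tang [DT, Section 2.2] avoid a change of measure, but need slices whose BMO norm is below a threshold smaller than $1/p$. This suits the case $s_\infty=0$. The full theorem allows any value of $s_\infty$ once $p$ is large, and so lies outside that method.

3. *Ideas taken from earlier work.* From [GY] we keep the use of $(W,W')$ as a common driver, identity (7), and the merging of nets of stopping times. Slicing goes back to Émery [E]. Lemma 3.1 is classical (cf. [Ga] and [GY, Lemma 5.16]). Lemma 3.2 is an easy case of the generalized Fefferman inequality [BB, DT] and serves only to check that a norm is finite. We prove both lemmas. Special functions of a process and its maximum come from Azéma and Yor [AY] and Burkholder [B]. Step (b) in the proof of Proposition 3.3 adapts the Getoor–Sharpe proof [GS] of the Burkholder–Davis–Gundy inequalities. The function $\Lambda$ also governs the sharp reverse Hölder exponent of $A_\infty$-weights on an interval (cf. [V]); we do not use that result.

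To our knowledge, the use of the function (3) for this problem is new.

### 1.3. Notation

We write $\chi_A$ for an indicator, $p':=p/(p-1)$, $0^0:=1$, and $\|z\|_{\mathbb H_p}:=\|(\int_0^T|z_s|^2ds)^{1/2}\|_p$. The augmented natural filtration of $\overline W:=(W,W')$ is $(\overline{\mathcal F}_s)$. Stopping times take values in $[0,T]$. An inequality $dX\ge dX'$ means that $X-X'$ is non-decreasing.

Besides the formulas of Itô and Tanaka, we use the Burkholder–Davis–Gundy (BDG) inequality [RY, IV.4.1]: for $q\ge1$, a continuous local martingale $M$ with $M_0=0$ satisfies $\|\sup_s|M_s|\|_q\le\beta_q\|\langle M\rangle_T^{1/2}\|_q$. In particular, $M$ is a martingale if $\langle M\rangle_T^{1/2}\in L_1$.

## 2. Transference of BSDEs

### 2.1. Setting

An $\mathcal F_T$-measurable random element $X$ of a Polish space, such as $\xi$ or the path $Y$, equals $\widehat X(W)$ a.s. for some Borel map $\widehat X$ on path space. A predictable process $H$ equals $\widehat H(s,W)$, $ds\otimes\mathbb P$-a.e., for some $\widehat H$ that is predictable for the coordinate filtration. This is clear for elementary processes and extends by the monotone class theorem. We define

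$$X^\varphi:=\widehat X(W^\varphi),\qquad H_s^\varphi:=\widehat H(s,W^\varphi).$$

For the generator, choose $\widehat f(\cdot,\cdot,y,z)$ in this way for rational $(y,z)$. Replace all these functions by $0$ on the predictable null set where the inequality in (B3) fails for some rational arguments, and extend continuously in $(y,z)$. Then $f^\varphi(s,y,z):=\widehat f(s,W^\varphi,y,z)$ satisfies (B3).

By Lévy's characterization, $W^\varphi$ is an $(\overline{\mathcal F}_s)$-Brownian motion. In particular it has the law of $W$. Hence, up to null sets, these objects do not depend on the chosen factorizations, and so they agree with those of [GY]. For the same reason, transference preserves joint laws. It commutes with Borel operations, with substitution into $f$, and with integration in time.

### 2.2. Results

**Lemma 2.1.** *Assume (1) and (B1)–(B4).*

1. *For $\mathcal F_T$-measurable $X\ge0$ one has $\mathbb E(X^\varphi|\overline{\mathcal F}_s)=(\mathbb E(X|\mathcal F_s))^\varphi$. Consequently, transference preserves adaptedness, stopping times and BMO norms, where the copies are considered with respect to $(\overline{\mathcal F}_s)$.*
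2. *The tuple $(\xi^\varphi,f^\varphi,Y^\varphi,Z^\varphi,W^\varphi)$ satisfies (1).*

*Proof.* (1) Put $G(w):=\mathbb E\,\widehat X(w_{\cdot\wedge s}+W_{\cdot\vee s}-W_s)$. By independence of increments, both sides equal $G(W^\varphi)$.

(2) Choose elementary predictable $Z^n$ with $\int_0^T|Z_r^n-Z_r|^2dr\to0$ in probability. The copies converge in the same sense. The identity

$$\Big(\int_s^TZ^n_r\,dW_r\Big)^\varphi=\int_s^T(Z^n)^\varphi_r\,dW^\varphi_r$$

holds because both sides are the same finite sum. It passes to the limit in probability. Thus (1) transfers term by term for each fixed $s$, and then for all $s$ by continuity. ∎

## 3. BMO processes and an a priori estimate

In this section $(\mathcal A_s)_{s\in[0,T]}$ is any filtration satisfying the usual conditions, and $B$ is an $(\mathcal A_s)$-Brownian motion of any finite dimension. All processes are progressively measurable, and BMO norms refer to $(\mathcal A_s)$.

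### 3.1. Two elementary lemmas

**Lemma 3.1.** *Let $\|c\|_{\rm BMO}\le\kappa$. Then $\mathbb E(\int_\rho^Tc_s^2\,ds\,|\,\mathcal A_\rho)\le\kappa^2$ for every stopping time $\rho$. Moreover, every non-negative, non-decreasing, right-continuous adapted process $H$ satisfies*

$$\mathbb E\int_0^TH_sc_s^2\,ds\le\kappa^2\,\mathbb EH_T.\tag{4}$$

*Proof.* The first claim is immediate if $\rho$ takes finitely many values. The general case follows by approximating $\rho$ from above and using monotone convergence. For $\lambda>0$ put $\rho:=\inf\{s:H_s>\lambda\}\wedge T$. Then

$$\mathbb E\int_0^T\chi_{\{H_s>\lambda\}}c_s^2\,ds\le\mathbb E\Big(\chi_{\{\rho<T\}}\int_\rho^Tc_s^2\,ds\Big)\le\kappa^2\,\mathbb P(H_T>\lambda).$$

Integration over $\lambda$ gives (4). ∎

**Lemma 3.2.** *For $p\ge2$, $c\ge0$ with $\|c\|_{\rm BMO}\le\kappa$, and $\|z\|_{\mathbb H_p}<\infty$, one has $\|\int_0^Tc_s|z_s|\,ds\|_p\le p\kappa\|z\|_{\mathbb H_p}$.*

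*Proof.* Let $J_s:=n\wedge\int_0^sc_r|z_r|\,dr$, so that $J_T^p\le p\int_0^TJ_s^{p-1}c_s|z_s|\,ds$. The Cauchy–Schwarz inequality, (4) and Hölder's inequality give

$$\|J_T\|_p^p\le p\Big(\mathbb E\int_0^TJ_s^pc_s^2\,ds\Big)^{\frac12}\Big(\mathbb E\int_0^TJ_s^{p-2}|z_s|^2ds\Big)^{\frac12}\le p\kappa\|J_T\|_p^{p-1}\|z\|_{\mathbb H_p}.$$

Hence $\|J_T\|_p\le p\kappa\|z\|_{\mathbb H_p}$. Now let $n\to\infty$. ∎

### 3.2. The a priori estimate

**Proposition 3.3.** *Let $p\ge2$ and $\kappa\ge0$ satisfy $\delta:=\Lambda(p)-\kappa^2/2>0$. Let $dy_s=-g_s\,ds+z_s\,dB_s$ be a real Itô process with $\sup_s|y_s|\in L_p$ and $\|z\|_{\mathbb H_p}<\infty$. Assume that, for stopping times $\sigma\le\tau$ and processes $a,c\ge0$,*

$$|g|\le a+c|z|\ \text{ on }(\sigma,\tau]\qquad\text{and}\qquad\|\chi_{(\sigma,\tau]}c\|_{\rm BMO}\le\kappa .$$

*Then, with $C_{(3.3)}:=\big(1+\sqrt{p(1+2\kappa^2)}\big)\delta^{-1}\log p\ge1$,*

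$$\Big\|\sup_{s\in[\sigma,\tau]}|y_s|\Big\|_p+\|\chi_{(\sigma,\tau]}z\|_{\mathbb H_p}\le C_{(3.3)}\Big\||y_\tau|+\int_\sigma^\tau a_s\,ds\Big\|_p .$$

*Proof.* We may assume that the right-hand side is finite. For $\varepsilon>0$ and $s\in[\sigma,\tau]$ set

$$x_s:=\varepsilon+|y_s|+\int_\sigma^sa_r\,dr,\qquad m_s:=\sup_{r\in[\sigma,s]}x_r,\qquad S_s:=\Big(\int_\sigma^s|z_r|^2dr\Big)^{\frac12}.$$

Then $m_\tau,S_\tau\in L_p$. Let $dM:=\operatorname{sgn}(y)z\,dB$, where $\operatorname{sgn}(0):=-1$. Tanaka's formula gives

$$dx\ge-c|z|\,ds+dM,\qquad d\langle x\rangle=d\langle M\rangle=|z|^2ds.\tag{5}$$

We shall apply (4) to $\chi_{(\sigma,\tau]}c$. For this purpose a non-decreasing process on $[\sigma,\tau]$ is extended by $0$ before $\sigma$ and kept constant after $\tau$.

(a) *Estimate for $m$.* On $[0,1]$ the function $h$ from (3) satisfies

$$0<h'(u)=\frac{p-1}{p-(p-1)u}\le p-1,\qquad h''=(h')^2,\qquad h'(1)=ph(1)>0 .$$

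It is convex, with $h(0)=-\Lambda(p)$ and $h(1)-h(0)=\log p$. Therefore

$$h(u)\le u\log p-\Lambda(p)\qquad\text{for }u\in[0,1].\tag{6}$$

Put $u:=x/m\in(0,1]$ and $U:=m^ph(u)$. By Itô's formula,

$$dU=m^{p-1}h'(u)\,dx+\tfrac12m^{p-2}h'(u)^2|z|^2ds+m^{p-1}\big(ph(u)-uh'(u)\big)\,dm .$$

The last term vanishes, because $dm$ is carried by $\{u=1\}$. With $v:=h'(u)|z|/m$, inequality (5) yields

$$dU\ge m^p\big(\tfrac12v^2-cv\big)\,ds+m^{p-1}h'(u)\,dM\ge-\tfrac12m^pc^2\,ds+m^{p-1}h'(u)\,dM .$$

The stochastic integral is a martingale, since the square root of its quadratic variation is at most $(p-1)m_\tau^{p-1}S_\tau\in L_1$. Moreover, $U_\sigma=x_\sigma^ph(1)>0$. Taking expectations and using (6) and (4), we get

$$0\le\mathbb EU_\tau+\tfrac12\,\mathbb E\int_\sigma^\tau m_s^pc_s^2\,ds\le(\log p)\,\mathbb E\big(m_\tau^{p-1}x_\tau\big)-\delta\,\mathbb Em_\tau^p .$$

By Hölder's inequality, $\|m_\tau\|_p\le\delta^{-1}(\log p)\|x_\tau\|_p$.

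(b) *Estimate for $S$.* From (5) and $2xc|z|\le\frac12|z|^2+2m^2c^2$ we obtain

$$d(x^2)\ge\big(\tfrac12|z|^2-2m^2c^2\big)\,ds+2x\,dM .$$

The process $S^{p-2}$ is continuous and non-decreasing, and $d(S^p)=\frac p2S^{p-2}|z|^2ds$. Integration by parts therefore gives

$$S_\tau^{p-2}x_\tau^2\ge\int_\sigma^\tau S^{p-2}\,d(x^2)\ge\frac1pS_\tau^p-2\int_\sigma^\tau S^{p-2}m^2c^2\,ds+2\int_\sigma^\tau S^{p-2}x\,dM .$$

The last integral has mean zero, since $S_\tau^{p-1}m_\tau\in L_1$. By (4) and Hölder's inequality,

$$\frac1p\,\mathbb ES_\tau^p\le(1+2\kappa^2)\,\mathbb E\big(S_\tau^{p-2}m_\tau^2\big)\le(1+2\kappa^2)\|S_\tau\|_p^{p-2}\|m_\tau\|_p^2 .$$

Thus $\|S_\tau\|_p\le\sqrt{p(1+2\kappa^2)}\,\|m_\tau\|_p$. Combine this with (a) and let $\varepsilon\downarrow0$. ∎

## 4. Stability of BSDEs under decoupling

*Proof of Theorem 1.1.* (a) *Integrability.* By (1) and (B3) we have $|Y_s|\le A+L_Y\int_0^s|Y_r|\,dr$, where

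$$A:=|Y_0|+\int_0^T|f(r,0,0)|\,dr+L_Z\int_0^T(1+|Z_r|^\theta)|Z_r|\,dr+\sup_{s\le T}\Big|\int_0^sZ_r\,dW_r\Big| .$$

Here $Y_0$ is a.s. constant, and $\||Z|^\theta\|_{\rm BMO}={\rm sl}_1(|Z|^\theta)\le s_1$. Hence $A\in L_p$ by (B5), (B6), Lemma 3.2 and BDG. Gronwall's lemma, applied to each path, gives $\sup_s|Y_s|\le e^{L_YT}A\in L_p$.

(b) *The difference of the two equations.* Put

$$y:=Y^\varphi-Y^\psi,\qquad z:=\Big(\sqrt{1-\varphi^2}\,Z^\varphi-\sqrt{1-\psi^2}\,Z^\psi,\ \ \varphi Z^\varphi-\psi Z^\psi\Big).$$

By (a) and (B6), $\sup_s|y_s|\in L_p$ and $\|z\|_{\mathbb H_p}<\infty$. By Lemma 2.1,

$$dy_s=-g_s\,ds+z_s\,d\overline W_s,\qquad g_s:=f^\varphi(s,Y^\varphi_s,Z^\varphi_s)-f^\psi(s,Y^\psi_s,Z^\psi_s).$$

Writing $D=D[\varphi,\psi]$ and expanding the squares, we find

$$|z|^2=D\big(|Z^\varphi|^2+|Z^\psi|^2\big)+(1-D)|Z^\varphi-Z^\psi|^2.\tag{7}$$

In particular,

$$D|Z^\psi|^2\le|z|^2\qquad\text{and}\qquad|Z^\varphi-Z^\psi|^2\le2|z|^2.\tag{8}$$

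Condition (B3) for $f^\varphi$ now gives $|g|\le a+L_Y|y|+c|z|$, where

$$a_s:=|f^\varphi(s,Y^\psi_s,Z^\psi_s)-f^\psi(s,Y^\psi_s,Z^\psi_s)|,\qquad c:=\sqrt2L_Z\big(1+|Z^\varphi|^\theta+|Z^\psi|^\theta\big).$$

(c) *Slicing.* Let $\kappa:=(4L_Z^2s_\infty^2+\Lambda(p))^{1/2}$. By (2), we have $2\sqrt2L_Zs_\infty<\kappa$ and $\kappa^2/2<\Lambda(p)$. Let $C:=C_{(3.3)}$ be the constant for $(p,\kappa)$. Fix $N$ so large that, with $\eta:=s_N+1/N$,

$$\sqrt2L_Z\big(\sqrt{T/N}+2\eta\big)\le\kappa\qquad\text{and}\qquad CL_YT/N\le\tfrac12.\tag{9}$$

Choose $(\mathcal F_s)$-stopping times $0=\tau_0\le\dots\le\tau_N=T$ with $\|\chi_{(\tau_{k-1},\tau_k]}|Z|^\theta\|_{\rm BMO}\le\eta$ for all $k$. By Lemma 2.1 the same bounds hold for both copies with respect to $(\overline{\mathcal F}_s)$. We use this filtration from now on.

Arrange the $3N$ stopping times

$$t\vee\tau_k^\varphi,\qquad t\vee\tau_k^\psi,\qquad t\vee(kT/N)\qquad(k=1,\dots,N)$$

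in increasing order as $\sigma_1\le\dots\le\sigma_{3N}=T$, and put $\sigma_0:=t$. Each $\sigma_j$ is a stopping time, because $\sigma_j\le s$ means that at least $j$ of the listed times are at most $s$.

Let $I_j:=(\sigma_{j-1},\sigma_j]$. No point of the three nets lies in the interior of $I_j$. Hence $I_j$ has length at most $T/N$. For the same reason, for $s\in[0,T]$ and $\rho:=s\vee\sigma_{j-1}$,

$$\int_s^T\chi_{I_j}|Z^\varphi|^{2\theta}dr\le\sum_{k=1}^N\chi_{\{\tau^\varphi_{k-1}\le\rho<\tau^\varphi_k\}}\int_\rho^T\chi_{(\tau^\varphi_{k-1},\tau^\varphi_k]}|Z^\varphi|^{2\theta}dr .$$

The events in the sum are disjoint and belong to $\overline{\mathcal F}_\rho$. Conditioning first on $\overline{\mathcal F}_\rho$ (Lemma 3.1) and then on $\overline{\mathcal F}_s$ gives $\|\chi_{I_j}|Z^\varphi|^\theta\|_{\rm BMO}\le\eta$. The same holds for $\psi$. By the triangle inequality and (9),

$$\|\chi_{I_j}c\|_{\rm BMO}\le\kappa\qquad\text{for all }j.$$

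(d) *Iteration.* Put $E:=\|\xi^\varphi-\xi^\psi\|_p+\|\int_t^Ta_s\,ds\|_p$, which we may assume to be finite. Let $R_{3N+1}:=E$ and

$$R_j:=\Big\|\sup_{s\in[\sigma_{j-1},\sigma_j]}|y_s|\Big\|_p+\|\chi_{I_j}z\|_{\mathbb H_p}<\infty\qquad(j=1,\dots,3N).$$

Note that $\|y_{\sigma_j}\|_p\le R_{j+1}$. Apply Proposition 3.3 on $I_j$, with $a+L_Y|y|$ in place of $a$. Together with (9), it gives

$$R_j\le C(R_{j+1}+E)+\tfrac12R_j .$$

By backward induction, $R_j\le(4C)^{3N+1-j}E$. Summing over $j$ yields

$$\Big\|\sup_{s\in[t,T]}|y_s|\Big\|_p+\|\chi_{(t,T]}z\|_{\mathbb H_p}\le3N(4C)^{3N}E .$$

Since $D$ is deterministic, $\int_t^TD|Z^\psi|^2ds$ has the same law as $\int_t^TD|Z|^2ds$. The theorem now follows from (8), with $C_{(1.1)}=3(1+\sqrt2)N(4C)^{3N}$. ∎

**Remark 4.1.** We check that Theorem 1.1 contains [GY, Theorem 6.3]. If $L_Zs_\infty=0$, then (2) holds for every $p\ge2$. Otherwise [GY] requires that $p$ exceed the conjugate exponent of $\Phi^{-1}(2\sqrt2L_Zs_\infty)$, where

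$$\Phi(\beta):=\Big(1+\frac1{\beta^2}\log\Big(1+\frac1{2\beta-2}\Big)\Big)^{\frac12}-1$$

is Kazamaki's decreasing function. Equivalently, $2\sqrt2L_Zs_\infty<\Phi(p')$. Put $u:=1-1/p$. Since $(\sqrt{1+w}-1)^2\le w$ for $w\ge0$,

$$\Phi(p')^2\le u^2\log\frac{p+1}2\le u^2\log p=\sum_{k\ge2}\frac{u^{k+1}}{k-1}\le2\sum_{k\ge2}\frac{u^k}k=2\Lambda(p).$$

So their condition implies (2). For example, at $p=2$ the admissible bound on $2\sqrt2L_Zs_\infty$ rises from $\Phi(2)\approx0.049$ to $\sqrt{2\Lambda(2)}\approx0.62$.

## 5. The space $\mathbb B_p^{\Phi_2}$

Geiss and Ylinen pass from the stability theorem to the Malliavin differentiability of $Y_t$ by means of [GY, Theorem 4.22]; see [Ge] for the endpoint $p=1$. This result also has a short proof.

Let $\mathbf D$ be the Malliavin derivative, with domain $\mathbb D_{1,2}$, and let $P_k$ be the projection onto the $k$-th Wiener chaos. We use three standard facts [N, Section 1.2]:

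- The variables $F(W_{t_1},\dots,W_{t_n})$ with $F\in C_b^\infty$ are dense in $\mathbb D_{1,2}$.
- For $\xi\in\mathbb D_{1,2}$ and $a<b$, one has $\mathbb E\int_a^b\mathbf D_s\xi\,ds=\mathbb E\,\xi(W_b-W_a)$.
- A variable $\xi\in L_2$ belongs to $\mathbb D_{1,2}$ if and only if $\sum_kk\|P_k\xi\|_2^2<\infty$. In that case the sum equals $\int_0^T\|\mathbf D_s\xi\|_2^2\,ds$.

For a non-empty interval $I=(a,b]\subseteq(0,T]$ write $\xi^I:=\xi^{\chi_I}$. The space $\mathbb B_p^{\Phi_2}$ consists of all $\xi\in L_p$ with

$$\|\xi\|_{\Phi_2,p}:=\sup_I|I|^{-\frac12}\|\xi-\xi^I\|_p<\infty .$$

Let $\gamma_p$ denote the $L_p$-norm of a standard Gaussian variable.

**Theorem 5.1.** *One has $\mathbb B_2^{\Phi_2}\subseteq\mathbb D_{1,2}$. For $\xi\in\mathbb D_{1,2}$ and $p\in(1,\infty)$,*

$$\frac1{\gamma_{p'}}\operatorname*{ess\,sup}_{s\in[0,T]}\|\mathbf D_s\xi\|_p\le\|\xi\|_{\Phi_2,p}\le\frac\pi2\gamma_p\sup_I\Big\|\Big(\frac1{|I|}\int_I|\mathbf D_s\xi|^2ds\Big)^{\frac12}\Big\|_p .$$

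*For $p\ge2$ the three expressions are equivalent, with constants depending only on $p$.*

*Proof.* (a) *Upper bound.* We use the rotation argument of Maurey and Pisier [P]. For $r\in[0,\pi/2]$ let $\varphi_r:=(\sin r)\chi_I$ and $V^r:=\partial_rW^{\varphi_r}$. Then $dV^r=\chi_I(\cos r\,dW'-\sin r\,dW)$, so $V^r$ is independent of $W^{\varphi_r}$. Given $W^{\varphi_r}$, the Wiener integral

$$G_r(\xi):=\int_I(\mathbf D_s\xi)^{\varphi_r}\,dV^r_s$$

is therefore a centred Gaussian variable. Thus, for $q\in[1,\infty)$,

$$\|G_r(\xi)\|_q=\gamma_q\Big\|\Big(\int_I|\mathbf D_s\xi|^2ds\Big)^{\frac12}\Big\|_q .$$

For $\xi=F(W_{t_1},\dots,W_{t_n})$ with $F\in C_b^\infty$, the chain rule gives $\xi^I-\xi=\int_0^{\pi/2}G_r(\xi)\,dr$. Both sides are continuous from $\mathbb D_{1,2}$ to $L_2$, so the identity holds for all $\xi\in\mathbb D_{1,2}$. Minkowski's inequality in $L_p$ gives the upper bound.

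(b) *Lower bound.* Let $\mathcal G_I:=\sigma(W_s:s\le a)\vee\sigma(W_s-W_b:s\ge b)$. Apply the second fact above to products of $\xi$ with smooth $\mathcal G_I$-measurable variables, whose derivatives vanish on $I$. This gives the first equality in

$$\mathbb E\Big(\int_I\mathbf D_s\xi\,ds\,\Big|\,\mathcal G_I\Big)=\mathbb E\big(\xi(W_b-W_a)\,\big|\,\mathcal G_I\big)=\mathbb E\big((\xi^I-\xi)(W'_b-W'_a)\,\big|\,\mathcal F_T\big).$$

The second equality follows from the definition of $\xi^I$, since $W'$ is centred and independent of $\mathcal F_T$. Test against unit vectors and apply Hölder's inequality in $W'$. The Euclidean norm of the last term is then at most $\gamma_{p'}|I|^{1/2}\,\mathbb E(|\xi^I-\xi|^p\,|\,\mathcal F_T)^{1/p}$. Hence

$$\Big\|\mathbb E\Big(\frac1{|I|}\int_I\mathbf D_s\xi\,ds\,\Big|\,\mathcal G_I\Big)\Big\|_p\le\gamma_{p'}\|\xi\|_{\Phi_2,p}.$$

Almost every $a$ is a Lebesgue point of the $L_2$-valued map $s\mapsto\mathbf D_s\xi$. Fix such an $a$ and let $b\downarrow a$. Since $\mathcal G_I$ increases to $\sigma(W)$, the conditional expectation converges to $\mathbf D_a\xi$ in $L_2$. Fatou's lemma gives the lower bound.

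For $p\ge2$, Minkowski's inequality in $L_{p/2}$ bounds the supremum on the right of the theorem by $\operatorname{ess\,sup}_s\|\mathbf D_s\xi\|_p$. This proves the equivalence.

(c) *The inclusion.* Let $\xi\in\mathbb B_2^{\Phi_2}$ and $\xi_n:=\sum_{k\le n}P_k\xi$. The isometry $X\mapsto X^I$ maps the $k$-th chaos of $W$ into the $k$-th chaos of $\overline W$. Hence $\xi_n-\xi_n^I$ is an orthogonal projection of $\xi-\xi^I$. Applying (b) to $\xi_n$ gives

$$\sum_{k\le n}k\|P_k\xi\|_2^2\le T\|\xi_n\|_{\Phi_2,2}^2\le T\|\xi\|_{\Phi_2,2}^2$$

for all $n$, so $\xi\in\mathbb D_{1,2}$. ∎

**Remark 5.2.** The last assertion of [GY, Theorem 4.22] is that some $\xi\in\mathbb D_{1,2}$ lies in no $\mathbb B_p^{\Phi_2}$ with $p\ge1$, although $\xi$ and $\|\mathbf D\xi\|_{L_2([0,T])}$ have all moments. One can take $\xi:=\int_0^Ts^{-1/4}\,dW_{s,1}$, where $W_{\cdot,1}$ is the first coordinate of $W$, since $\|\xi-\xi^{(0,b]}\|_p=2\gamma_pb^{1/4}$.

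## References

[AIR] S. Ankirchner, P. Imkeller and G. dos Reis, Classical and variational differentiability of BSDEs with quadratic growth, *Electron. J. Probab.* 12 (2007).

[AY] J. Azéma and M. Yor, Une solution simple au problème de Skorokhod, *Séminaire de Probabilités XIII*, Lecture Notes in Math. 721, Springer, 1979.

[B] D. L. Burkholder, Explorations in martingale theory and its applications, *École d'Été de Probabilités de Saint-Flour XIX*, Lecture Notes in Math. 1464, Springer, 1991.

[BB] R. Bañuelos and A. G. Bennett, Paraproducts and commutators of martingale transforms, *Proc. Amer. Math. Soc.* 103 (1988).

[BC] P. Briand and F. Confortola, BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces, *Stochastic Process. Appl.* 118 (2008).

[BE] P. Briand and R. Elie, A simple constructive approach to quadratic BSDEs with or without delay, *Stochastic Process. Appl.* 123 (2013).

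[DT] F. Delbaen and S. Tang, Harmonic analysis of stochastic equations and backward stochastic differential equations, *Probab. Theory Related Fields* 146 (2010).

[E] M. Émery, Stabilité des solutions des équations différentielles stochastiques; application aux intégrales multiplicatives stochastiques, *Z. Wahrsch. Verw. Gebiete* 41 (1978).

[Ga] A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, Benjamin, 1973.

[Ge] S. Geiss, A note on the Besov spaces $\mathbb B_1^{\Phi_2}$, arXiv:2610.36152.

[GGG] C. Geiss, S. Geiss and E. Gobet, Generalized fractional smoothness and $L_p$-variation of BSDEs with non-Lipschitz terminal condition, *Stochastic Process. Appl.* 122 (2012).

[GS] R. K. Getoor and M. J. Sharpe, Conformal martingales, *Invent. Math.* 16 (1972).

[GY] S. Geiss and J. Ylinen, *Decoupling on the Wiener Space, Related Besov Spaces, and Applications to BSDEs*, Mem. Amer. Math. Soc. 272 (2021), no. 1335; arXiv:1409.5322.

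[GZ] S. Geiss and X. Zhou, Regularity of stochastic differential equations on the Wiener space by coupling, arXiv:2412.10836.

[K] N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.

[N] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[P] G. Pisier, Probabilistic methods in the geometry of Banach spaces, *Probability and Analysis (Varenna, 1985)*, Lecture Notes in Math. 1206, Springer, 1986.

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[V] V. Vasyunin, The exact constant in the inverse Hölder inequality for Muckenhoupt weights, *St. Petersburg Math. J.* 15 (2004).

[Z] X. Zhou, Coupling of forward-backward stochastic differential equations on the Wiener space, and application on regularity, arXiv:2506.10213.
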